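# A one-lemma proof of the bilinear decomposition of martingale $H^1\times BMO$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakas, Xu, Zhai and Zhang, and independently Bonami, Jiao, Xie, Yang and Zhou, proved that the product of an $H^1$ martingale and a $BMO$ martingale splits bilinearly into terms in $L^1$, $H^1$ and a Hardy–Orlicz space. We give a short, complete proof for arbitrary filtrations, with explicit constants. It applies one summation-by-parts lemma three times. It does not call on atomic or Davis decompositions, Davis's inequality or the duality theorem, and the exponential integrability it needs comes from the same lemma. The companion theorem for $H^p$, $0<p<1$, follows from a pointwise inequality proved by summing geometric series.

## 1. The theorem

Let $(\Omega,\mathcal F,P)$ be a probability space with an arbitrary filtration $(\mathcal F_k)_{k\ge1}$ generating $\mathcal F$. Functions may be real or complex. Write $E_k=E(\,\cdot\mid\mathcal F_k)$, with the convention $E_0=0$, and put
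$$f_k=E_kf,\qquad d_kf=f_k-f_{k-1},\qquad f^*=\sup_k|f_k|,\qquad S(f)=\Big(\sum_{k\ge1}|d_kf|^2\Big)^{1/2}.$$
The spaces $H^1\subset L^1$ and $BMO\subset L^2$ are defined by the finiteness of
$$\|f\|_{H^1}=E\,S(f),\qquad \|g\|_{BMO}=\sup_{n\ge1}\big\|E_n|g-g_{n-1}|^2\big\|_\infty^{1/2}.$$
Let $\Phi(t)=t/\log(e+t)$, which is increasing on $[0,\infty)$. The space $H^\Phi$ consists of the martingales $M$ with
$$\|M\|_{H^\Phi}=\inf\{\lambda>0:\ E\,\Phi(S(M)/\lambda)\le1\}<\infty .$$
Consider the bilinear series
$$\Pi_1(f,g)=\sum_{k\ge1}d_kf\,d_kg,\qquad \Pi_2(f,g)=\sum_{k\ge1}f_{k-1}\,d_kg,\qquad \Pi_3(f,g)=\sum_{k\ge1}g_{k-1}\,d_kf .$$
We also regard $\Pi_2$ and $\Pi_3$ as the martingales formed by their partial sums.

**Theorem 1.** *Let $f\in H^1$ and $g\in BMO$. The three series converge almost surely, and*
$$fg=\Pi_1(f,g)+\Pi_2(f,g)+\Pi_3(f,g)\quad\text{a.s.}$$
*The maps $\Pi_1,\Pi_2,\Pi_3$ are continuous from $H^1\times BMO$ into $L^1$, $H^1$, $H^\Phi$, respectively. More precisely,*
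$$\begin{aligned}
E\sum_k|d_kf\,d_kg|&\le\sqrt2\,\|f\|_{H^1}\|g\|_{BMO},\\
\|\Pi_2(f,g)\|_{H^1}&\le\sqrt{10}\,\|f\|_{H^1}\|g\|_{BMO},\\
\|\Pi_3(f,g)\|_{H^\Phi}&\le12\,\|f\|_{H^1}\|g\|_{BMO}.
\end{aligned}$$

This is Theorem 1.1 of [1], with the same spaces and operators. Theorem 1.2 of [1], the case $0<p<1$, is proved in Section 4. We do not treat the applications of these theorems to spaces of homogeneous type.

## 2. Earlier proofs and what is new

The Euclidean problem was posed by Bonami, Iwaniec, Jones and Zinsmeister [3] and solved by Bonami, Grellier and Ky [4]. The dyadic case is due to Bakas, Pott, Rodríguez-López and Sola [5].

For general filtrations, the proofs known to us are those of [1] and [2]. Both use the Davis decomposition $H^1=h^1+h^1_d$ and the atomic decomposition of $h^1$, and then estimate atoms and jumps separately. Each paper also records shortcuts. Taking the shortest one for each term gives the following proof.

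- The bound for $\Pi_1$ is Fefferman's inequality for martingales, due to Garsia and Herz [7, 9]. It is quoted in this form in [2].
- The bound for $\Pi_2$ follows, as remarked in [2], from Chao and Long [6, Corollary 6], who use a stopping-time argument. Their transform estimates involve the maximal function of the multiplier. This route therefore also needs Davis's inequality $Ef^*\le C\,E\,S(f)$ [10].
- The bound for $\Pi_3$ follows from $S(\Pi_3)\le g^*S(f)$, as in [1, §3.4]. That argument quotes the theorem that $g^*\in BMO$ and the John–Nirenberg theorem, and then applies a generalized Hölder inequality.

This note makes three simplifications.

1. **The bound for $\Pi_2$ is reduced directly to the bound for $\Pi_1$.** The $H^1$ norm of a partial sum of $\Pi_2(f,g)$ is exactly $E\,\Pi_1(f,h)$ for an explicit $h\in BMO$. We never decompose $f$ or consider $f^*$. This removes the main machinery from both routes above.
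2. **One lemma gives all three estimates.** None of the theorems listed above is assumed.
3. **For $p<1$ the estimates hold pointwise.** The proof in [1] uses atomic decomposition, duality, and equivalences between several Hardy and Lipschitz norms. Inequality (5) below replaces all of these.

Several ingredients are classical, and we prove them in full. Lemma 2 is the energy inequality of Meyer and Garsia [7, 11]. Step 1 is the Herz–Garsia argument, and the exponential bound in Step 3 follows Garsia [7]. Step 2 is modelled on Garsia's derivation of Davis's inequality from Fefferman's [8], but we linearize the square function of the paraproduct in place of the maximal function. The numerical inequality (4) is a variant of one in [3].

Beyond elementary properties of conditional expectation, we use only two textbook facts:

- *Martingale convergence.* If $f\in L^q$ with $q=1$ or $2$, then $f_n\to f$ a.s. and in $L^q$.
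- *Doob's $L^2$ inequality.* Every martingale $M$ satisfies $E\sup_k|M_k|^2\le4\sup_kE|M_k|^2$.

## 3. Proof of Theorem 1

Call an adapted sequence $c_k\ge0$ a *Carleson sequence* if
$$E_n\sum_{k\ge n}c_k\le1\qquad\text{for all }n\ge1 .$$
In particular, each $c_k$ is at most $1$.

**Lemma 2.** *Let $(c_k)$ be a Carleson sequence and let $n\ge1$.*

*(a) If $0\le w_n\le w_{n+1}\le\cdots$ is adapted, then $E_n\sum_{k\ge n}w_kc_k\le E_n\sup_kw_k$.*

*(b) For every integer $m\ge1$, $\ E_n\big(\sum_{k\ge n}c_k\big)^m\le m!$.*

*Proof.* (a) With $w_{n-1}=0$,
$$\sum_{k\ge n}w_kc_k=\sum_{j\ge n}(w_j-w_{j-1})\sum_{k\ge j}c_k .$$
Conditioned on $\mathcal F_j$, the $j$th term is at most $w_j-w_{j-1}$. Apply $E_n$ and sum over $j$.

(b) Put $A_k=c_n+\dots+c_k$ and $A_{n-1}=0$. Then $A_k^m-A_{k-1}^m\le mA_k^{m-1}c_k$, so (a) gives $E_nA_\infty^m\le m\,E_nA_\infty^{m-1}$. Induct on $m$. ∎

By homogeneity, assume $\|f\|_{H^1}=\|g\|_{BMO}=1$. Orthogonality of martingale differences gives
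$$E_n\sum_{k\ge n}|d_kg|^2=E_n|g-g_{n-1}|^2\le1,$$
so $(|d_kg|^2)$ is a Carleson sequence. In particular $|d_kg|\le1$. Hence every term of the three series is integrable, and the partial sums of $\Pi_2$ and $\Pi_3$ are martingales.

### Step 1. The term $\Pi_1$

Let $S_k=(\sum_{j\le k}|d_jf|^2)^{1/2}$. Then $|d_kf|^2=S_k^2-S_{k-1}^2\le2(S_k-S_{k-1})S_k$. By Cauchy–Schwarz and Lemma 2(a) with $w_k=S_k$,
$$E\sum_k|d_kf\,d_kg|\le\Big(2E\sum_k(S_k-S_{k-1})\Big)^{1/2}\Big(E\sum_kS_k|d_kg|^2\Big)^{1/2}\le\sqrt2 .$$

This proves the first estimate for every pair in $H^1\times BMO$. If $\varphi\in H^1$ and $h$ is bounded and $\mathcal F_N$-measurable, then $E(\varphi h)=\sum_{k\le N}E(d_k\varphi\,d_kh)$. Therefore
$$|E(\varphi h)|\le\sqrt2\,\|\varphi\|_{H^1}\|h\|_{BMO}.\tag{1}$$

### Step 2. The term $\Pi_2$

Put $b_k=|d_{k+1}g|$, fix $N$, and let
$$\sigma=\Big(\sum_{k=1}^N|f_k|^2b_k^2\Big)^{1/2}.$$
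As $N\to\infty$, $\sigma$ increases to $S(\Pi_2(f,g))$. For $1\le k\le N$ let $u_k=\overline{f_k}\,b_k/\sigma$, with $0/0=0$, and let $u_k=0$ for $k>N$. Then $\sum_k|u_k|^2\le1$ and $\sigma=\sum_kf_ku_kb_k$. Define
$$a_k=E_k(u_kb_k),\qquad h=\sum_{k=1}^Na_k .$$
The function $h$ is bounded and $\mathcal F_N$-measurable, and
$$E\sigma=\sum_kE(f_ka_k)=E(fh).\tag{2}$$

It remains to bound $\|h\|_{BMO}$. The sequence $(|a_k|)$ is Carleson, because by Cauchy–Schwarz
$$E_n\sum_{k\ge n}|a_k|\le E_n\sum_{k\ge n}|u_k|b_k\le\Big(E_n\sum_{k\ge n}b_k^2\Big)^{1/2}\le1 .$$
Put $T_n=\sum_{k\ge n}a_k$. Since $(a_k)$ is adapted, $h-h_{n-1}=T_n-E_{n-1}T_n$. Since $E_n|T_n|\le1$, we also have $|E_{n-1}T_n|\le1$. Lemma 2(b) with $m=2$ now gives
$$E_n|h-h_{n-1}|^2\le E_n(|T_n|+1)^2\le2+2+1=5 .$$
By (1) and (2), $E\sigma\le\sqrt{10}$. Letting $N\to\infty$ gives $E\,S(\Pi_2(f,g))\le\sqrt{10}$.

### Step 3. The term $\Pi_3$

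Let $g_k^*=\max_{0\le j\le k}|g_j|$. Apply Doob's inequality to the martingales $\big(1_A(g_k-g_{n-1})\big)_{k\ge n}$ with $A\in\mathcal F_n$. This gives $E_n\sup_{k\ge n}|g_k-g_{n-1}|^2\le4$, and so
$$E_n(g^*-g^*_{n-1})\le E_n\sup_{k\ge n}|g_k-g_{n-1}|\le2 .$$
Thus $c_k=(g_k^*-g_{k-1}^*)/2$ is a Carleson sequence with sum $g^*/2$. By Lemma 2(b),
$$E\big(e^{g^*/6}-1\big)=\sum_{m\ge1}\frac{E(g^*/2)^m}{3^m\,m!}\le\sum_{m\ge1}3^{-m}=\frac12 .\tag{3}$$

For all $s,t\ge0$,
$$\Phi(st)\le s+e^t-1.\tag{4}$$
Indeed, if $t\le\log(e+st)$ then $\Phi(st)\le s$, and otherwise $\Phi(st)\le st<e^t-e$.

Clearly $S(\Pi_3(f,g))\le g^*S(f)$. Taking $s=S(f)/2$ and $t=g^*/6$ in (4), and using (3), we get
$$E\,\Phi\big(S(\Pi_3(f,g))/12\big)\le\tfrac12+\tfrac12=1 .$$
Hence $\|\Pi_3(f,g)\|_{H^\Phi}\le12$.

### Step 4. Convergence and the identity

The series $\Pi_1$ converges a.s. and in $L^1$ by Step 1.

Let $M_n$ be the $n$th partial sum of $\Pi_2$. For $m>n$, apply (1) to $\varphi=M_m-M_n$ and $h=\overline\varphi/|\varphi|$, with $0/0=0$. Since $\|h\|_{BMO}\le2$,
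$$\|M_m-M_n\|_1\le2\sqrt2\;E\Big(\sum_{k>n}|f_{k-1}d_kg|^2\Big)^{1/2}.$$
The right side tends to $0$ as $n\to\infty$, by Step 2 and dominated convergence. So $M_n$ has a limit $M$ in $L^1$, and $M_n=E_nM$. Therefore $M\in H^1$ and $M_n\to M$ a.s.

Finally, telescoping gives
$$f_ng_n=\sum_{k\le n}d_kf\,d_kg+\sum_{k\le n}f_{k-1}d_kg+\sum_{k\le n}g_{k-1}d_kf .$$
The left side tends to $fg$ a.s., and the first two sums converge a.s. Hence the third sum converges a.s. too, and the identity holds. This proves Theorem 1. ∎

**Remark.** Step 2 needs only $b_k\ge0$ and $E_n\sum_{k\ge n}b_k^2\le1$. Taking $b_k=(E_k|d_{k+1}g|^2)^{1/2}$, the same lines give
$$E\Big(\sum_{k\ge1}|f_k|^2E_k|d_{k+1}g|^2\Big)^{1/2}\le\sqrt{10}\,\|f\|_{H^1}\sup_{n\ge1}\big\|E_n|g-g_n|^2\big\|_\infty^{1/2}.$$
This is the refinement proved in [2], that this paraproduct maps $H^1\times bmo$ into $h^1$.

## 4. The case $0<p<1$

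Let $0<p<1$ and $\alpha=1/p-1$. As in [1, §§1 and 4], the filtration is now atomic and regular. That is, each of $\mathcal F_0\subset\mathcal F_1\subset\cdots$ is generated by a countable partition into *cells* of positive measure, and there is $R\ge2$ such that
$$P(Q')\le R\,P(Q)$$
whenever $k\ge1$, $Q$ is a cell of $\mathcal F_k$, and $Q'$ is the cell of $\mathcal F_{k-1}$ containing it. We keep the convention $f_0=g_0=0$.

The space $H^p$ is the completion of $\{f\in L^1:S(f)\in L^p\}$ under $\|f\|_{H^p}=\|S(f)\|_p$. The Lipschitz space $\Lambda=\Lambda_1(\alpha)$ consists of the $g\in L^2$ with
$$\|g\|_\Lambda=\sup_{n\ge0}\ \sup_{A\in\mathcal F_n,\ P(A)>0}P(A)^{-1/p}\int_A|g-g_n|\,dP<\infty .$$

The choice of $\mathcal F_0$ is left implicit in [1]. Our hypothesis allows $\mathcal F_0=\mathcal F_1$, and it allows trivial $\mathcal F_0$ when $\mathcal F_1$ is finite. Some condition at $k=1$ is necessary. Suppose that $\mathcal F_0$ is trivial and $\mathcal F_1=\mathcal F$ has infinitely many cells $Q$. Then the two norms are those of $L^p$ and $L^1$, and $f=g=1_Q$ shows that multiplication is not even bounded into $L^p$.

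Below, $C$ denotes constants depending only on $p$ and $R$.

**Theorem 3.** *If $f\in L^1$, $S(f)\in L^p$ and $g\in\Lambda$, then almost surely*
$$\sum_{1\le j\le k}|d_jf|\,|d_kg|\le C\,\|g\|_\Lambda\|f\|_{H^p}^{1-p}\,S(f)^p,\qquad g^*\le C\|g\|_\Lambda .\tag{5}$$
*Consequently $\Pi_1,\Pi_2,\Pi_3$ extend to continuous bilinear maps from $H^p\times\Lambda$ into $L^1$, $H^1$, $H^p$, respectively, and*
$$f\times g=\Pi_1(f,g)+\Pi_2(f,g)+\Pi_3(f,g).$$

As in [1], $f\times g$ is the functional $h\mapsto\langle f,gh\rangle$ on $\Lambda\cap L^\infty$. Here $\langle f,h\rangle$ is the continuous extension of $E(fh)$ to $H^p\times\Lambda$. The proof also shows that these objects are well defined.

*Proof.* **The pointwise bounds.** Assume $\|f\|_{H^p}=\|g\|_\Lambda=1$. Fix a point where $S=S(f)$ is finite. Let $Q_k$ be the cell of $\mathcal F_k$ containing it, and put $r_k=P(Q_k)$.

Since $d_kf$ is constant on $Q_k$, we have $r_k|d_kf|^p\le E\,S(f)^p=1$. Hence
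$$|d_kf|\le\min(S,\,r_k^{-1/p}).$$
By the definition of $\Lambda$ and regularity,
$$|d_kg|\le\frac1{r_k}\int_{Q_{k-1}}|g-g_{k-1}|\,dP\le\frac{r_{k-1}^{1/p}}{r_k}\le R^{1/p}r_k^{\alpha}.$$

Both differences vanish at our point unless $k$ lies in $K=\{1\}\cup\{k\ge2:Q_k\ne Q_{k-1}\}$. If $k\in K$ and $k\ge2$, then $Q_{k-1}$ contains a second cell of $\mathcal F_k$, so $r_k\le(1-1/R)\,r_{k-1}$. (This property of regular filtrations is also used in [13].) Thus $(r_k)_{k\in K}$ decreases at least geometrically, and
$$\sum_{k\ge j}|d_kg|\le Cr_j^\alpha .$$
Taking $j=1$ gives $g^*\le C$.

The first inequality in (5) is trivial if $S=0$. Otherwise, split the sum where the two bounds for $|d_jf|$ agree, as in Hedberg's argument [12]:
$$\sum_{j\le k}|d_jf|\,|d_kg|\le CS\sum_{\substack{j\in K\\ r_j\le S^{-p}}}r_j^\alpha+C\sum_{\substack{j\in K\\ r_j>S^{-p}}}r_j^{-1}\le C\big(S^{1-p\alpha}+S^p\big).$$
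Since $1-p\alpha=p$, this proves (5).

**The three operators.** The double sum in (5) dominates $\sum_k|d_kf\,d_kg|+\sum_k|f_{k-1}d_kg|$. So $\Pi_1$ and $\Pi_2$ converge absolutely in $L^1$, and integrating (5) gives
$$\|\Pi_1(f,g)\|_1+\|\Pi_2(f,g)\|_{H^1}\le C\|f\|_{H^p}\|g\|_\Lambda .$$
Also $S(\Pi_3(f,g))\le g^*S(f)\le C\|g\|_\Lambda S(f)$, which is the $H^p$ bound for $\Pi_3$.

Call $f\in L^1$ *finite* if $f=f_N$ for some $N$. Finite functions are dense in $H^p$ by dominated convergence. The three target spaces are complete, so the three maps extend continuously to $H^p\times\Lambda$. In particular, $\langle f,h\rangle=E\,\Pi_1(f,h)$ is the continuous extension of $E(fh)$ from finite $f$.

**The identity.** By (5), $\Lambda\subset L^\infty$. For $g,h\in\Lambda$ and $A\in\mathcal F_n$,
$$\int_A|gh-(gh)_n|\le2\int_A|gh-g_nh_n|\le2\|h\|_\infty\int_A|g-g_n|+2\|g\|_\infty\int_A|h-h_n| .$$
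Thus $\|gh\|_\Lambda\le C\|g\|_\Lambda\|h\|_\Lambda$, and $f\times g$ is a continuous functional on $\Lambda$.

For finite $f$, the telescoping identity of Step 4 gives $fg=\Pi_1+\Pi_2+\Pi_3$ in $L^1$. Multiplying by $h\in\Lambda$ and integrating yields
$$\langle f,gh\rangle=E\big(\Pi_1(f,g)\,h\big)+E\big(\Pi_2(f,g)\,h\big)+\langle\Pi_3(f,g),h\rangle .$$
Every term is continuous in $f\in H^p$, so the identity holds for all $f\in H^p$. ∎

## References

1. O. Bakas, Z. Xu, Y. Zhai, H. Zhang, *Multiplication between elements in martingale Hardy spaces and their dual spaces*, arXiv:2301.08723.
2. A. Bonami, Y. Jiao, G. Xie, D. Yang, D. Zhou, *Products and commutators of martingales in $H_1$ and BMO*, arXiv:2301.09392.
3. A. Bonami, T. Iwaniec, P. Jones, M. Zinsmeister, *On the product of functions in BMO and $H^1$*, Ann. Inst. Fourier 57 (2007), 1405–1439.
4. A. Bonami, S. Grellier, L. D. Ky, *Paraproducts and products of functions in $BMO(\mathbb R^n)$ and $H^1(\mathbb R^n)$ through wavelets*, J. Math. Pures Appl. 97 (2012), 230–241.
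5. O. Bakas, S. Pott, S. Rodríguez-López, A. Sola, *Notes on $H^{\log}$: structural properties, dyadic variants, and bilinear $H^1$-$BMO$ mappings*, arXiv:2012.02872.
6. J.-A. Chao, R.-L. Long, *Martingale transforms with unbounded multipliers*, Proc. Amer. Math. Soc. 114 (1992), 831–838.
7. A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, W. A. Benjamin, 1973.
8. A. M. Garsia, *The Burgess Davis inequalities via Fefferman's inequality*, Ark. Mat. 11 (1973), 229–237.
9. C. Herz, *Bounded mean oscillation and regulated martingales*, Trans. Amer. Math. Soc. 193 (1974), 199–215.
10. B. Davis, *On the integrability of the martingale square function*, Israel J. Math. 8 (1970), 187–190.
11. P.-A. Meyer, *Probability and Potentials*, Blaisdell, 1966.
12. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
13. E. Nakai, G. Sadasue, *Martingale Morrey–Campanato spaces and fractional integrals*, J. Funct. Spaces Appl. (2012), Article ID 673929.
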